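\documentclass[12pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amsthm,amssymb}

\def\ba{{\mathbb A}}
\def\bc{{\mathbb C}}
\def\br{{\mathbb R}}
\def\bt{{\mathbb T}}
\def\bz{{\mathbb Z}}
\def\ga{{\mathfrak A}}
\def\gb{{\mathfrak B}}
\def\ce{{\mathcal E}}
\def\ck{{\mathcal K}}
\def\cm{{\mathcal M}}
\def\a{\alpha}
\def\g{\gamma}
\def\d{\delta}
\def\eps{\varepsilon}
\def\l{\lambda}
\def\t{\tau}
\def\th{\theta}
\def\om{\omega}
\def\F{\Phi}
\def\spp{\sigma_{\rm pp}}
\def\ad{{\rm ad}}
\def\dm{\,{\rm dm}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Minimality and averages on the noncommutative torus]
{Minimality and weighted ergodic averages for the Anzai skew-product on the noncommutative torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

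\begin{abstract}
We determine which Anzai skew-products on the noncommutative $2$-torus $\ba_\a$ are minimal, and when their weighted averages $\frac1N\sum_{k=0}^{N-1}\l^{-k}\F^k(a)$ converge. Minimality is equivalent to unique ergodicity if $\a$ is irrational, and to topological ergodicity if $\a$ is rational. This answers in the negative a question of Crismale, Del Vecchio, Griseta and Rossi. For every $\a$, the averages either converge in norm or diverge on a pure state, according to an explicit criterion. Divergence occurs for uniquely ergodic skew-products over every irrational rotation, and for smooth ones precisely over the Liouville rotations.

These rigidity properties fail for general automorphisms. Every irrational rotation algebra has a minimal automorphism with exactly two ergodic states. It also has a strictly ergodic automorphism, with pure point spectrum and no nontrivial continuous eigenvalue, all of whose weighted averages are weakly Cauchy.
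\end{abstract}

\maketitle

\section{introduction}

A recurring theme in ergodic theory is the gap between the topological and the measurable behaviour of a dynamical system. A minimal homeomorphism may preserve many measures, and a uniquely ergodic one may have eigenfunctions that cannot be chosen continuous.

The skew-products of the $2$-torus introduced by Anzai \cite{A} display both phenomena. By the work of Furstenberg \cite{Fu}, they are governed by a sequence of cohomological equations. Minimality means that these have no continuous solution, and unique ergodicity that they have no measurable one. The same distinction governs the weighted averages
\begin{equation}\label{aver}
M_{a,\l}(N)=M^\F_{a,\l}(N):=\frac1N\sum_{k=0}^{N-1}\l^{-k}\F^k(a)\,,\quad |\l|=1\,,
\end{equation}
where $\F$ denotes the action of the dynamics on continuous functions. Their uniform convergence was studied by Robinson \cite{R}, Walters \cite{W} and Lenz \cite{L}.

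These notions make sense for an automorphism $\F$ of any unital $C^*$-algebra. Minimality was introduced in this setting by Longo and Peligrad \cite{LP}; see \cite{BS} for a recent general study. The averages \eqref{aver} for uniquely ergodic $C^*$-dynamical systems were treated by Fidaleo \cite{F}.

On the noncommutative $2$-torus $\ba_\a$, the analogue of the Anzai skew-product is the automorphism
$$
\F_{\th,f}(U)=e^{\imath\th}U\,,\quad\F_{\th,f}(V)=f(U)V\,,
$$
which goes back to Osaka and Phillips \cite{OP}. Our starting point is the paper \cite{DFGR} of Del Vecchio, Fidaleo, Giorgetti and Rossi. They prove that $\F_{\th,f}$ is uniquely ergodic if and only if the canonical trace is ergodic, if and only if the cohomological equations have no measurable solution. For a special angle $\th$, they also construct a uniquely ergodic skew-product for which some of the averages \eqref{aver} do not converge weakly.

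The ergodicity criterion was extended to crossed products by $\bz$ in \cite{DFR}. Crismale, Del Vecchio, Griseta and Rossi \cite{CDGR} then described all invariant states, and decided when the unweighted averages of all elements converge in norm. Minimality remained open. Noncommutative skew-products which are minimal but not uniquely ergodic are sought in \cite{DFGR}. The equivalence of minimality with the absence of continuous solutions is recorded as an open problem in \cite{DFR}, and is posed again at the end of the introduction of \cite{CDGR}.

The present paper settles both minimality and the convergence of \eqref{aver} for all Anzai skew-products on $\ba_\a$. The necessary background is collected in Section \ref{sec2}.

Section \ref{sec3} deals with minimality. For irrational $\a$, we show that {\it $\F_{\th,f}$ is minimal if and only if it is uniquely ergodic} (Theorem \ref{irr}). Thus minimality can be added to the equivalent conditions of \cite{DFGR}, and the examples sought there do not exist for such $\a$. The reason is that a measurable solution produces an invariant pure state on a noncommutative subalgebra, and such a state is never faithful. For rational $\a$, the classical criterion survives (Theorem \ref{rat}).

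In Section \ref{sec4}, we decide the convergence of \eqref{aver} for every $\a,\th,f,\l$ and $a$ (Theorem \ref{conv}). {\it Either the averages converge in norm, or they diverge on some pure state.} In the uniquely ergodic case, divergence occurs at every measurable non-continuous eigenvalue, and exactly for the elements $a$ outside one closed hyperplane.

Section \ref{sec5} shows that this happens over {\it every} irrational rotation, with $f$ independent of $\a$. A smooth $f$ can be used if and only if $\th/2\pi$ is a Liouville number. The same construction gives a single $f$ for which $\F_{\th,f}$ is topologically ergodic for all $\a$, but minimal only for rational $\a$. Hence the question in \cite{DFR, CDGR} has a negative answer.

It is natural to ask whether the two rigidity statements hold for all minimal automorphisms of $\ba_\a$. In Section \ref{sec6}, we disprove both for every irrational $\a$. Theorem \ref{weak} gives {\it a strictly ergodic automorphism whose averages are all weakly Cauchy, although its nontrivial eigenvalues are dense in the circle and none of them is continuous.} This cannot happen in a commutative algebra, nor for rational $\a$. Theorem \ref{two} gives {\it a minimal automorphism with exactly two ergodic states.} So minimality without unique ergodicity does occur on the simple noncommutative tori, though never for Anzai skew-products.

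\section{preliminaries}\label{sec2}

\subsection{Notations}
We write ${\rm m}$ for the Haar measure of the unit circle $\bt$, and $R_tz:=e^{2\pi\imath t}z$. A measurable function is called continuous if it agrees almost everywhere with a continuous one. For a unitary $u$ and a projection $p$, we put $\ad_u:=u\,\cdot\,u^*$ and $p^\perp:=I-p$.

\subsection{$C^*$-dynamical systems}
Let $\F$ be a $*$-automorphism of a unital $C^*$-algebra $\ga$. We call $\F$
\begin{itemize}
\item[-] {\it topologically ergodic} if it fixes only the scalars;
\item[-] {\it minimal} if $\{0\}$ and $\ga$ are the only hereditary $C^*$-subalgebras $H$ with $\F(H)=H$;
\item[-] {\it uniquely ergodic} if it has only one invariant state, and {\it strictly ergodic} if this state is also faithful.
\end{itemize}
The extreme invariant states are called ergodic. Minimality implies topological ergodicity, since a non-scalar fixed element yields a positive, nonzero, non-invertible fixed element $h$, and then $\overline{h\ga h}$ is invariant. The next fact is known ({\it cf.} \cite{LP}).

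\begin{lem}\label{faith}
$\F$ is minimal if and only if all invariant states are faithful. In particular, strict ergodicity implies minimality, and the restriction of a minimal automorphism to an invariant unital $C^*$-subalgebra is minimal.
\end{lem}
\begin{proof}
If an invariant state has left kernel $J\neq\{0\}$, then $J\cap J^*$ is a nontrivial invariant hereditary subalgebra. Conversely, a proper hereditary subalgebra $H$ is annihilated by some state $\om$. If $H$ is invariant, it is also annihilated by the $*$-weak cluster points of $\frac1N\sum_{k<N}\om\circ\F^k$, which are invariant states. The same averaging extends an invariant state of an invariant subalgebra to an invariant state of $\ga$.
\end{proof}

For an invariant state $\varphi$, let $V_{\varphi,\F}$ be the unitary implementing $\F$ in the GNS representation. The sets of eigenvalues of $\F$ and of $V_{\varphi,\F}$ are denoted by $\spp(\F)$ and $\spp(V_{\varphi,\F})$. Members of the former are the {\it continuous} eigenvalues.

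\begin{thm}[\cite{F}; \cite{DFGR}, Theorem 2.2]\label{fid}
Let $\F$ be uniquely ergodic with invariant state $\varphi$. If $\l\in\spp(\F)$ or $\l\notin\spp(V_{\varphi,\F})$, then $M_{a,\l}(N)$ converges in norm for all $a\in\ga$.
\end{thm}

Telescoping gives, for any $\F$,
\begin{equation}\label{tele}
\begin{split}
\big\|\l^{-1}\F(M_{a,\l}(N))-M_{a,\l}(N)\big\|&\le2\|a\|/N\,,\\
\big\|M_{M_{a,\l}(L),\l}(N)-M_{a,\l}(N)\big\|&\le L\|a\|/N\,.
\end{split}
\end{equation}
By the mean ergodic theorem, averages that converge weakly to an element of $\ga$ converge in norm. The substantial question is therefore whether they are {\it weakly Cauchy}, that is whether $\om(M_{a,\l}(N))$ converges for every state $\om$.

\subsection{The noncommutative 2-torus}
We refer to \cite{B} for the following facts. The algebra $\ba_\a$ is the universal $C^*$-algebra generated by unitaries with $UV=e^{2\pi\imath\a}VU$. It is the crossed product $C(\bt)\rtimes\bz$, with $Vh(U)V^*=(h\circ R_{-\a})(U)$. Each $a\in\ba_\a$ is the norm limit of the Fej\'er means of a series $\sum_nc_{n,a}(U)V^n$, where $c_{n,a}\in C(\bt)$ and $\|c_{n,a}\|_\infty\le\|a\|$. The canonical trace $\t(a)=\int c_{0,a}\dm$ is faithful.

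We regard $\ba_\a$ as a subalgebra of $\cm:=\pi_\t(\ba_\a)''$, and $\cm$ as a subspace of the GNS space, with norm $\|x\|_2=\t(x^*x)^{1/2}$. The {\it monomials} $U^lV^m$ form an orthonormal basis. Trace-preserving automorphisms are extended to $\cm$ without change of notation. For a nonzero projection $p\in\cm$, put $\t_p:=\t(p\,\cdot\,)/\t(p)$. The automorphism with $U\mapsto zU$, $V\mapsto wV$ is denoted by $\rho_{z,w}$.

If $\a$ is irrational, $\ba_\a$ is simple and $\t$ is its only tracial state. If $\a$ is rational with denominator $q$, the centre is $C^*(U^q,V^q)\cong C(\bt^2)$, and $\ba_\a$ is the algebra of continuous sections of a locally trivial bundle of $q\times q$ matrix algebras over $\bt^2$. In this case, an automorphism $\F$ induces a homeomorphism $T$ of $\bt^2$, and $\F(a)(y)$ corresponds to $a(Ty)$ under an isomorphism of the fibres.

\subsection{The Anzai skew-product}
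Throughout, $\th/2\pi$ is irrational, $R:=R_{\th/2\pi}$, and $f\in C(\bt;\bt)$. For $n\geq1$, set
\begin{equation}\label{fn}
f_0:=1\,,\quad f_n:=\prod_{l=0}^{n-1}f\circ R_{-l\a}\,,\quad f_{-n}:=\overline{f_n\circ R_{n\a}}\,.
\end{equation}
Then $\F_{\th,f}$ preserves $\t$, and
$$
\F_{\th,f}(h(U)V^n)=(W_nh)(U)V^n\,,\quad W_nh:=f_n\,(h\circ R)\,,\quad n\in\bz\,.
$$
Thus $V_{\t,\F_{\th,f}}$ is the direct sum of the unitaries $W_n$ of $L^2(\bt,{\rm m})$. Since $R$ is ergodic, each nonzero eigenspace of $W_n$ is spanned by one unimodular function. The {\it cohomological equations} are
\begin{equation}\label{coh}
W_ng=g\,,\quad n\neq0\,.
\end{equation}
Taking the adjoint of $g(U)V^n$ turns a solution for $n$ into one for $-n$.

\begin{thm}[\cite{DFGR}, Section 4]\label{dfgr}
The trace $\t$ is ergodic for $\F_{\th,f}$ if and only if $\F_{\th,f}$ is uniquely ergodic, if and only if \eqref{coh} has no nonzero measurable solution. Moreover, $\F_{\th,f}$ is topologically ergodic if and only if \eqref{coh} has no nonzero continuous solution.
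\end{thm}

\section{minimality of the anzai skew-product}\label{sec3}

The key step works for the skew-products of \cite{DFR, CDGR} over any compact space. Let $T,S$ be commuting homeomorphisms of a compact metric space $\Omega$, both preserving a probability measure $\mu$, and let $f\in C(\Omega;\bt)$. On $C(\Omega)\rtimes\bz$, with $VhV^*=h\circ S$, define $\F(h):=h\circ T$ and $\F(V):=fV$. Write $\F(V^n)=f_nV^n$.

\begin{prop}\label{key}
Suppose that $\mu$ is ergodic for $S$, and that $f_n\,(g\circ T)=g$ a.e.\ for some $n\geq1$ and some unimodular measurable $g$. Then $\F$ is not minimal.
\end{prop}
\begin{proof}
The subalgebra $\gb:=C^*(C(\Omega),V^n)$ is invariant, and is canonically isomorphic to the crossed product by $S^n$ (see \cite{CDGR}, Proposition 2.1). It therefore has a representation on $L^2(\Omega,\mu)$ with
$$
\pi(h)\xi=h\xi\,,\quad\pi(V^n)\xi=\bar g\,(\xi\circ S^n)\,.
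$$
Let $K\xi:=\xi\circ T$. Since $\overline{g\circ T}=f_n\bar g$, we have $K\pi(b)K^*=\pi(\F(b))$ on the generators, hence for all $b\in\gb$. As $K1=1$, the state $\om(b):=\langle\pi(b)1,1\rangle$ is invariant.

The commutant of $\pi(C(\Omega))$ is $L^\infty(\Omega,\mu)$. Hence $\pi(\gb)'$ consists of the bounded $S^n$-invariant functions. By the ergodicity of $S$, this abelian algebra has dimension at most $n$. So $\pi$ is a finite sum of pairwise inequivalent irreducible representations, and the vector $1$ is cyclic.

By Kadison's transitivity theorem (\cite{Di}, Theorem 2.8.3), the map $b\mapsto\pi(b)1$ sends $\gb$ onto $L^2(\Omega,\mu)$. If $\om$ were faithful, this map would be an isomorphism of Banach spaces. That is impossible, because $\gb$ contains the non-reflexive space $C^*(V^n)\cong C(\bt)$. Lemma \ref{faith} concludes the proof.
\end{proof}

\begin{thm}\label{irr}
Let $\a$ be irrational. For an Anzai skew-product $\F_{\th,f}$ on $\ba_\a$, the following are equivalent:
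\begin{itemize}
\item[(i)] $\t$ is ergodic;
\item[(ii)] \eqref{coh} has no nonzero measurable solution;
\item[(iii)] $\F_{\th,f}$ is uniquely ergodic;
\item[(iv)] $\F_{\th,f}$ is minimal.
\end{itemize}
\end{thm}
\begin{proof}
The first three conditions are equivalent by Theorem \ref{dfgr}. Since $\t$ is faithful, (iii) implies (iv). If (ii) fails, there is a unimodular solution for some $n\geq1$. Proposition \ref{key} with $T=R$ and $S=R_{-\a}$ then shows that (iv) fails.
\end{proof}

\begin{rem}
{\rm Suppose that $T$ is strictly ergodic with invariant measure $\mu$. Then the skew-product on $C(\Omega)\rtimes\bz$ is uniquely ergodic exactly when its cohomological equations have no nonzero measurable solution \cite{DFR}, and in that case its invariant state is faithful. So Proposition \ref{key} shows that minimality and unique ergodicity are equivalent whenever $\mu$ is ergodic for $S$. We do not have a criterion for a general non-ergodic $S$.}
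\end{rem}

On the noncommutative torus, the only remaining case is that of rational $\a$.

\begin{thm}\label{rat}
Let $\a$ be rational. Then $\F_{\th,f}$ is minimal if and only if it is topologically ergodic, that is if and only if \eqref{coh} has no nonzero continuous solution.
\end{thm}
\begin{proof}
Let $\F=\F_{\th,f}$ be topologically ergodic, and let $q$ be the denominator of $\a$. We have $\F(U^q)=e^{\imath q\th}U^q$ and $\F(V^q)=f_q(U)V^q$. The function $f_q$ is $R_\a$-invariant, hence a continuous function of $z^q$. Thus the homeomorphism $T$ induced on $\bt^2$ is a classical Anzai skew-product without non-constant continuous invariant functions. Such a skew-product is minimal (\cite{Fu}, p.~582; \cite{P}).

Let $H\neq\{0\}$ be an invariant hereditary subalgebra. By separability, $H=\overline{h\ba_\a h}$ for some $h\geq0$. The image of $H$ in the fibre at $y$ has dimension $({\rm rank}\,h(y))^2$, so the rank is $T$-invariant. The set where it takes its maximal value $d$ is open and invariant, hence is all of $\bt^2$.

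The $d$-th largest eigenvalue of $h(y)$ is then continuous and positive, so it is bounded away from $0$. Consequently, the support projection $p$ of $h$ belongs to $H$ and is its unit. Invariance of $H$ gives $\F(p)=p$, whence $p=I$ and $H=\ba_\a$. The converse holds for every automorphism.
\end{proof}

\section{on the convergence of the average $\frac1N\sum_{k=0}^{N-1}\l^{-k}\F^k$}\label{sec4}

The two scalar ingredients of this section are classical. The first is a form of the category argument of \cite{Fu}, p.~584. The second, used in the implication (iv)$\Rightarrow$(i) below, is the uniform convergence argument of \cite{R, W, L}.

\begin{lem}\label{baire}
Let $T$ be a minimal homeomorphism of a compact metric space $\Omega$. Let $d_{N,N'}\geq0$ be continuous functions on $\Omega$ such that
$$
\|d_{N,N'}\circ T-d_{N,N'}\|_\infty\le C(1/N+1/N')\,.
$$
If $d_{N,N'}\to0$ as $N,N'\to\infty$ at each point of a non-meagre set, then $d_{N,N'}\to0$ uniformly.
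\end{lem}
\begin{proof}
Fix $\eps>0$. The closed sets $\bigcap_{N,N'\geq K}\{d_{N,N'}\le\eps\}$, $K\geq1$, cover a non-meagre set. So one of them contains a nonempty open set $O$. By minimality, $\Omega=\bigcup_{|k|\le j}T^kO$ for some $j$. Hence $\|d_{N,N'}\|_\infty\le\eps+jC(1/N+1/N')$ for $N,N'\geq K$.
\end{proof}

\begin{thm}\label{conv}
Let $\F=\F_{\th,f}$ be any Anzai skew-product on $\ba_\a$, $\a\in\br$. For $a\in\ba_\a$ and $\l\in\bt$, the following are equivalent:
\begin{itemize}
\item[(i)] $M_{a,\l}(N)$ converges in norm;
\item[(ii)] $\om(M_{a,\l}(N))$ converges for every pure state $\om$;
\item[(iii)] for each $n\in\bz$, the $n$-th coefficient function of $M_{a,\l}(N)$ converges pointwise on a non-meagre subset of $\bt$;
\item[(iv)] $\int c_{n,a}\,\bar g\dm=0$ whenever $n\in\bz$ and $g$ is a non-continuous unimodular solution of $W_ng=\l g$.
\end{itemize}
\end{thm}
\begin{proof}
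Put $A_{n,N}:=\frac1N\sum_{k<N}\l^{-k}W_n^k$, so that the $n$-th coefficient of $M_{a,\l}(N)$ is $A_{n,N}c_{n,a}$. By von Neumann's theorem, $A_{n,N}$ converges strongly on $L^2(\bt,{\rm m})$ to the projection $P_n$ onto $\ker(W_n-\l)$. This projection has rank at most one, so (iv) says that every $P_nc_{n,a}$ is continuous.

(i)$\Rightarrow$(ii) is clear.

(ii)$\Rightarrow$(iii). By Choquet's theorem, every state is the barycentre of a probability measure on the pure states. Dominated convergence shows that the averages are weakly Cauchy. Now apply the bounded functionals $x\mapsto c_{n,x}(z)$.

(iii)$\Rightarrow$(iv). Let $d_{N,N'}:=|(A_{n,N}-A_{n,N'})c_{n,a}|$. Since $|W_nh|=|h|\circ R$, the first inequality in \eqref{tele} shows that Lemma \ref{baire} applies with $T=R$. Hence $A_{n,N}c_{n,a}$ converges uniformly, and its limit $P_nc_{n,a}$ is continuous.

(iv)$\Rightarrow$(i). The function $h:=c_{n,a}-P_nc_{n,a}$ is continuous, and
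$$
|A_{n,N}A_{n,L}h|\le\frac1N\sum_{k<N}|A_{n,L}h|\circ R^k\,.
$$
As $N\to\infty$, the right-hand side tends uniformly to $\int|A_{n,L}h|\dm$. By the second inequality in \eqref{tele},
$$
\limsup_N\|A_{n,N}h\|_\infty\le\int|A_{n,L}h|\dm\,,
$$
and this tends to $0$ as $L\to\infty$ because $P_nh=0$. So the averages of each $c_{n,a}(U)V^n$ converge in norm. The elements with norm convergent averages form a closed subspace, which contains $a$ by Fej\'er summation.
\end{proof}

\begin{cor}\label{hyper}
Let $\F=\F_{\th,f}$ be uniquely ergodic, and let $\l\in\spp(V_{\t,\F})\smallsetminus\spp(\F)$. Then the corresponding eigenspace is spanned by a unitary $u_\l\in\cm$. If $\t(u_\l^*a)=0$, then $M_{a,\l}(N)\to0$ in norm. Otherwise, $\om(M_{a,\l}(N))$ diverges for some pure state $\om$.
\end{cor}
\begin{proof}
Suppose that $W_ng=\l g$ and $W_{n'}g'=\l g'$ with $g,g'$ unimodular. Then $g(U)V^n(g'(U)V^{n'})^*$ is fixed by $\F$, so $n=n'$ by Theorem \ref{dfgr}. Thus $u_\l=g(U)V^n$ spans the eigenspace, and $g$ is not continuous since $\l\notin\spp(\F)$. Now $\t(u_\l^*a)=\int c_{n,a}\bar g\dm$, and Theorem \ref{conv} applies. A norm limit must equal the limit $\t(u_\l^*a)u_\l$ in $\|\cdot\|_2$.
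\end{proof}

For rational $\a$, the skew-product structure is not needed to pass from weak to norm convergence.

\begin{prop}\label{ratconv}
Let $\F$ be a minimal automorphism of $\ba_\a$ with $\a$ rational, or of $C(\Omega)$ with $\Omega$ compact metric. If $M_{a,\l}(N)$ is weakly Cauchy, then it converges in norm.
\end{prop}
\begin{proof}
The homeomorphism induced on the spectrum of the centre is minimal by Lemma \ref{faith}. The fibres are finite dimensional, so
$$
d_{N,N'}(y):=\|M_{a,\l}(N)(y)-M_{a,\l}(N')(y)\|
$$
tends to $0$ at every $y$. By \eqref{tele}, Lemma \ref{baire} applies.
\end{proof}

\section{examples over an arbitrary irrational rotation}\label{sec5}

As in \cite{Fu}, we obtain $f$ from a lacunary series. The functions $f_n$ depend on $\a$, so cancellations might make a solution continuous for some $\a$ and $n$. We prevent this by using nonnegative bump functions.

\begin{thm}\label{exist}
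For every $\th$ with $\th/2\pi$ irrational, there is $F\in C(\bt;\bt)$ with the following property. For all $\a,\nu\in\br$ and $f=e^{\imath\nu}F$, the eigenvalues of $W_n$ are the numbers $e^{\imath(l\th+n\nu)}$, $l\in\bz$, and for $n\neq0$ no eigenfunction of $W_n$ is continuous.

The function $F$ can be taken H\"older continuous of every order less than $1$, and $C^\infty$ if $\th/2\pi$ is a Liouville number.
\end{thm}
\begin{proof}
Identify $\bt$ with $\br/\bz$, put $\vartheta:=\th/2\pi$, and let $\|\cdot\|_\bz$ be the distance to $\bz$. Inductively, choose smooth functions $\phi_j:\br/\bz\to[0,1]$ with maximum $1$ and support of measure at most $\eps_j$, where
$$
\ell_j:=\max_{0\le r\le j+1}\|\phi_j^{(r)}\|_\infty\,,\quad\eps_1=1/2\,,\quad\eps_{j+1}=\min\{\eps_j/2,1/(j\ell_j)\}\,.
$$
Next choose positive integers $q_j$ with
$$
q_j\geq(2^j\ell_j)^j\,,\quad q_j\geq j\sum_{i<j}\ell_iq_i\,,\quad\|q_j\vartheta\|_\bz\le1/q_j\,.
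$$
In the Liouville case, require also $\|q_j\vartheta\|_\bz\le q_j^{-j-1}$.

The functions $w_j(t):=\phi_j(q_jt)-\phi_j(q_jt+q_j\vartheta)$ satisfy
$$
\|w_j^{(r)}\|_\infty\le\ell_jq_j^r\|q_j\vartheta\|_\bz\,,\quad0\le r\le j\,.
$$
Thus $\|w_j\|_\infty\le2^{-j}$. For $0<\g<1$, the $\g$-H\"older seminorm of $w_j$ is at most $2\ell_jq_j^{\g-1}$, which is at most $2^{1-j}$ for large $j$. In the Liouville case, $\|w_j^{(r)}\|_\infty\le2^{-j}$ for $r\le j$. So $F:=\exp(\imath\pi\sum_jw_j)$ has the stated regularity.

By the Borel--Cantelli lemma, $\sum_j\phi_j(q_jt)$ has finitely many nonzero terms for a.e.\ $t$. Put $g(t):=\exp(\imath\pi\sum_j\phi_j(q_jt))$, so that $F=g/(g\circ R)$ a.e. Define $g_n$ from $g$ as in \eqref{fn}. Then
$$
W_n(g_nh)=e^{\imath n\nu}g_n\,(h\circ R)\,.
$$
Hence the functions $e^{2\pi\imath lt}g_n(t)$ form a basis of eigenfunctions of $W_n$, with distinct eigenvalues $e^{\imath(l\th+n\nu)}$. It remains to show that $g_n$ is not continuous for $n\geq1$.

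We have
$$
g_n(t)=\exp\Big(\imath\pi\sum_j\psi_j(q_jt)\Big)\,,\quad\psi_j(s):=\sum_{l=0}^{n-1}\phi_j(s-lq_j\a)\,.
$$
The function $\psi_j$ is $n\ell_j$-Lipschitz, has maximum at least $1$, and has support of measure at most $n\eps_j$. For large $j$, we can thus find $s,s'\in[0,1)$ with $\psi_j(s)=1$ and $\psi_j(s')=0$. Put $t_j:=(s'-s)/q_j$, and compare the terms of the series at $t$ and at $t+t_j$.

The terms with $i<j$ change by at most $n\sum_{i<j}\ell_iq_i/q_j\le n/j$ in total. The terms with $i>j$ vanish at both points, except for $t$ in a set of measure at most $2n\sum_{i>j}\eps_i\le4n/(j\ell_j)$. Finally, on the set $\{t\mid\|q_jt-s\|_\bz\le1/(4n\ell_j)\}$, of measure $1/(2n\ell_j)$, we have
$$
|\psi_j(q_jt)-1|\le1/4\,,\quad|\psi_j(q_j(t+t_j))|\le1/4\,.
$$
For large $j$, it follows that $|g_n(t+t_j)-g_n(t)|\geq\sqrt2-\pi n/j$ on a set of positive measure. Since $t_j\to0$, the function $g_n$ is not continuous.
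\end{proof}

\begin{cor}\label{examples}
Let $\th$ and $F$ be as in Theorem \ref{exist}, and let $\a\in\br$.
\begin{itemize}
\item[(i)] If $2\pi,\th,\nu$ are rationally independent, then $\F_{\th,e^{\imath\nu}F}$ is uniquely ergodic. For each $\l=e^{\imath(l\th+n\nu)}$ with $n\neq0$, and each $a$ outside a closed hyperplane depending on $\l$, the averages $M_{a,\l}(N)$ diverge on some pure state.
\item[(ii)] $\F_{\th,F}$ is topologically ergodic and not uniquely ergodic. It is minimal if and only if $\a$ is rational.
\end{itemize}
\end{cor}
\begin{proof}
In case (i), no $W_n$ with $n\neq0$ has the eigenvalue $1$, and the given $\l$ is a non-continuous eigenvalue. Apply Theorem \ref{dfgr} and Corollary \ref{hyper}. In case (ii), the equations \eqref{coh} have measurable solutions but no continuous ones. Apply Theorems \ref{dfgr}, \ref{irr} and \ref{rat}.
\end{proof}

The Liouville condition is necessary for smooth examples.

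\begin{prop}
If $\th/2\pi$ is not a Liouville number and $f$ is $C^\infty$, then $M_{a,\l}(N)$ converges in norm for all $\a$, $a$ and $\l$.
\end{prop}
\begin{proof}
By Theorem \ref{conv}, it suffices to show that all eigenfunctions of $W_n$ are continuous. A Lipschitz map $\bt\to\bt$ of nonzero degree is never a measurable coboundary over an irrational rotation (\cite{Fu}, Section 2). Applied to $\bar\l f_n$, this shows that $W_n$ has no eigenfunctions if $f_n$ has nonzero degree.

If the degree is zero, then $f_n=ce^{\imath w}$ with $c\in\bt$ and $w$ real, smooth and of mean zero. The divisors $1-e^{\imath l\th}$ are bounded below by a negative power of $|l|$, so $w=v-v\circ R$ for a smooth real $v$. The eigenfunctions of $W_n$ are then the multiples of the functions $z^le^{\imath v(z)}$.
\end{proof}

\section{beyond the anzai skew-product}\label{sec6}

From now on $\a$ is irrational, so every automorphism of $\ba_\a$ preserves $\t$. We show that Theorem \ref{irr} and Corollary \ref{hyper} do not extend to general automorphisms. Both constructions adapt the approximation by conjugation method of Anosov and Katok \cite{AK}.

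Given an automorphism $\F_0$ and unitaries $v_1,v_2,\ldots\in\ba_\a$, we write
$$
G_0:=I\,,\quad G_n:=v_1\cdots v_n\,,\quad\Psi_n:=\ad_{G_n}\,,\quad\F_n:=\Psi_n\circ\F_0\circ\Psi_n^{-1}\,.
$$

\begin{lem}\label{ak}
Suppose that $\d_0=1$ and, for $n\geq1$,
$$
\d_n\le\d_{n-1}/2\,,\quad\|\F_0(v_n)-v_n\|\le\d_n\,,\quad\|v_n-I\|_2\le\d_n\,.
$$
Then $\F_n$ converges in operator norm to an automorphism $\F$ of $\ba_\a$, and $G_n$ converges in $\|\cdot\|_2$ to a unitary $G\in\cm$. Moreover, $\F\circ\ad_G=\ad_G\circ\F_0$ on $\cm$, and
\begin{equation}\label{close}
\|\F^k-\F_n^k\|\le4k\d_{n+1}\quad(k\geq0)\,,\qquad\|G-G_n\|_2\le2\d_{n+1}\,.
\end{equation}
\end{lem}
\begin{proof}
We have $\F_n=\Psi_{n-1}\circ\ad_{v_n\F_0(v_n)^*}\circ\F_0\circ\Psi_{n-1}^{-1}$, whence $\|\F_n-\F_{n-1}\|\le2\d_n$. The same bound holds for the inverses, and $\|G_n-G_{n-1}\|_2\le\d_n$. Summing gives the convergence and \eqref{close}. The intertwining relation is the limit of $\F_n\circ\Psi_n=\Psi_n\circ\F_0$.
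\end{proof}

\subsection{Weakly Cauchy averages at non-continuous eigenvalues}
Fix $\th,\nu$ such that $1,\a,\th/2\pi,\nu/2\pi$ are rationally independent, and let $\F_0:=\rho_{e^{\imath\th},e^{\imath\nu}}$. For monomials $X,Y$, define $\chi_X,\zeta_{X,Y}\in\bt$ by
$$
\F_0(X)=\chi_XX\,,\quad XYX^*=\zeta_{X,Y}Y\,.
$$
The numbers $\chi_X$ are pairwise distinct. A monomial $Y\neq I$ has spectrum $\bt$, and $\t(h(Y))=\int h\dm$.

Our perturbations will be supported on elements which excise the trace, in the sense of \cite{AAP}.

\begin{lem}\label{bump}
Let $Q$ be a finite set of monomials different from $I$, and let $\d>0$. There are a monomial $Y\neq I$ and a continuous $\kappa:\bt\to[0,1]$ with maximum $1$ such that
\begin{equation}\label{exc}
\int\kappa\dm\le\d\,,\qquad\kappa(z)\kappa(\zeta_{X,Y}z)=0\quad(z\in\bt,\ X\in Q)\,,
\end{equation}
and such that $v:=e^{\imath\pi\kappa(Y)}$ satisfies $\|\F_0(v)-v\|\le\d$ and $\|v-I\|_2\le\d$.
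\end{lem}
\begin{proof}
For $X=U^lV^m$ and $Y=U^{l'}V^{m'}$, we have $\zeta_{X,Y}=e^{2\pi\imath(lm'-ml')\a}$. Choose $s,t\in\br$ with $lt-ms\notin\bz$ for all $U^lV^m\in Q$. Take $\kappa$ supported in an arc so short that $\int\kappa\dm\le\min\{\d,\d^2/\pi^2\}$, and that \eqref{exc} holds whenever $(l'\a,m'\a)$ is close enough to $(s,t)$ modulo $\bz^2$. Then $\|v-I\|_2\le\d$.

By Kronecker's theorem, the points $(l'\a,m'\a,(l'\th+m'\nu)/2\pi)$ with $(l',m')\neq0$ are dense in $\br^3/\bz^3$. So we may also take $\chi_Y$ as close to $1$ as we wish. Since $\F_0(v)=e^{\imath\pi\kappa(\chi_YY)}$, this gives the remaining estimate.
\end{proof}

The next lemma lets us add infinitely many such bumps while keeping the sum bounded. The use of the trace of a resolvent as a barrier is borrowed from \cite{BSS}. Call a compact set $\ck$ of positive elements of $\ba_\a$ {\it admissible} if
$$
\|x\|<3\,,\quad\t\big((3-x)^{-1}\big)<1/2\,,\qquad x\in\ck\,.
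$$
The set $\{0\}$ is admissible, and automorphisms preserve admissibility.

\begin{lem}\label{barrier}
Let $\ck$ be admissible. There are $Q$ and $\d$ as in Lemma \ref{bump} such that $\{x+\kappa(\zeta Y)\mid x\in\ck,\ \zeta\in\bt\}$ is admissible for every monomial $Y\neq I$ and every continuous $\kappa:\bt\to[0,1]$ satisfying \eqref{exc}.
\end{lem}
\begin{proof}
The resolvents $\Gamma=(3-x)^{-1}$, $x\in\ck$, form a compact set. Choose $Q$ so that each of them is within $1/8$ of the span of $Q\cup\{I\}$. Put $b:=\kappa(\zeta Y)$. By \eqref{exc}, $b^{1/2}Xb^{1/2}=0$ for $X\in Q$. Therefore
$$
\|\Gamma^{1/2}b\,\Gamma^{1/2}\|=\|b^{1/2}\Gamma b^{1/2}\|\le\t(\Gamma)+1/4\le3/4\,.
$$
This means that $b\le\frac34(3-x)$, so $3-x-b\geq\frac14(3-x)$. Hence $\|x+b\|<3$, and $\Gamma':=(3-x-b)^{-1}\le4\Gamma$. Finally,
$$
\t(\Gamma')-\t(\Gamma)=\t(\Gamma b\,\Gamma')\le4\|\Gamma\|^2\d\,.
$$
By compactness, $\t(\Gamma')<1/2$ for all $x$ and $\zeta$ once $\d$ is small enough.
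\end{proof}

\begin{thm}\label{weak}
For every irrational $\a$, there is a strictly ergodic automorphism $\F$ of $\ba_\a$ such that:
\begin{itemize}
\item[(i)] $V_{\t,\F}$ has a basis of eigenvectors, and its eigenvalues are the numbers $e^{\imath(l\th+m\nu)}$, $l,m\in\bz$;
\item[(ii)] $\spp(\F)=\{1\}$, and for each eigenvalue $\l\neq1$ of $V_{\t,\F}$ some averages $M_{a,\l}(N)$ do not converge in norm;
\item[(iii)] $\om(M_{a,\l}(N))$ converges for all $a\in\ba_\a$, all $\l\in\bt$ and all states $\om$.
\end{itemize}
\end{thm}
\begin{proof}
{\it Construction.} Let $(a_j)$ be dense in the unit ball of $\ba_\a$. For a monomial $X$, we write $X_n:=\Psi_n(X)$. These are eigenvectors of $\F_n$ with dense linear span, so $M^{\F_n}_{a,\chi_X}(N)\to\t(X_n^*a)X_n$ in norm for every $a$.

Start with $\ck_0=\{0\}$ and $L_0=N_0=\d_0=1$. At step $n\geq1$, apply Lemma \ref{barrier} to $\Psi_{n-1}^{-1}(\ck_{n-1})$, obtaining $Q_n$ and $\d_n$. Enlarge $Q_n$ so that it contains all $U^lV^m\neq I$ with $|l|,|m|\le n$. Decrease $\d_n$ so that $\d_n\le\d_{n-1}/2$ and $4\d_nN_{n-1}\le1/n$. Lemma \ref{bump} provides $Y_n$, $\kappa_n$ and $v_n$. Put
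$$
b_n(\zeta):=\Psi_{n-1}(\kappa_n(\zeta Y_n))\,,\quad\ck_n:=\ck_{n-1}+\{b_n(\zeta)\mid\zeta\in\bt\}\,.
$$
The set $\ck_n$ is admissible. Finally, choose $L_n>L_{n-1}$ with
$$
\big\|M^{\F_n}_{a_j,\chi_X}(L_n)-\t(X_n^*a_j)X_n\big\|\le1/n\,,\quad j\le n\,,\ X\in Q_n\cup\{I\}\,,
$$
and put $N_n:=nL_n$.

Let $\F$ and $G$ be given by Lemma \ref{ak}. By \eqref{close},
\begin{equation}\label{shadow}
\|\F^k-\F_n^k\|\le1/n\,,\quad0\le k\le N_n\,.
\end{equation}
Hence, for all $a\in\ba_\a$ and all monomials $X$,
\begin{equation}\label{track}
\lim_n\big\|M^\F_{a,\chi_X}(L_n)-\t(X_n^*a)X_n\big\|=0\,.
\end{equation}
Taking $X=I$ shows that $\t$ is the only invariant state, so $\F$ is strictly ergodic. The elements $X_\infty:=GXG^*$ form an orthonormal basis of eigenvectors, which proves (i). Note that $\t(X_n^*a)\to\t(X_\infty^*a)$.

{\it Proof of} (ii). We have $X_n=\Psi_{n-1}(v_nXv_n^*)$, and
\begin{equation}\label{step}
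v_nXv_n^*=D(Y_n)X\,,\quad D(z):=e^{\imath\pi\kappa_n(z)}e^{-\imath\pi\kappa_n(\zeta_{X,Y_n}z)}\,.
\end{equation}
Let $X\neq I$. For large $n$, \eqref{exc} shows that $D$ takes the value $-1$, so $\|X_n-X_{n-1}\|=2$. By \eqref{track}, the averages $M_{a,\chi_X}(N)$ do not converge in norm whenever $\t(X_\infty^*a)\neq0$. An eigenvector $a\in\ba_\a$ for $\chi_X$ would be a nonzero multiple of $X_\infty$ with constant averages. So there is none.

{\it Proof of} (iii). By Theorem \ref{fid}, we need only consider $\l=\chi_X$. Fix a state $\om$, and put $\eta_n:=\max_\zeta\om(b_n(\zeta))$. All elements of every $\ck_n$ have norm less than $3$, so
\begin{equation}\label{sum}
\sum_n\eta_n\le3\,.
\end{equation}
We claim that, if $D$ is a product of $j$ functions of the form $z\mapsto e^{\pm\imath\pi\kappa_n(\zeta z)}$, then
\begin{equation}\label{claim}
\big|\om\big(\Psi_{n-1}(D(Y_n)X)\big)-\om(X_{n-1})\big|\le j\pi\eta_n\,.
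\end{equation}
Indeed, let $\om':=\om\circ\Psi_{n-1}$ and $d:=D-1$. The function $|d|$ is bounded by $\pi$ times a sum of $j$ rotated copies of $\kappa_n$. So $\om'(|d|(\zeta Y_n))\le j\pi\eta_n$ for every $\zeta$. Write $d=d_1d_2$ with $d_1,d_2$ continuous and $|d_1|=|d_2|=|d|^{1/2}$. Then
$$
d(Y_n)X=d_1(Y_n)\,X\,d_2(\bar\zeta_{X,Y_n}Y_n)\,,
$$
and the Cauchy--Schwarz inequality for $\om'$ gives \eqref{claim}.

By \eqref{step} and \eqref{claim}, $|\om(X_n)-\om(X_{n-1})|\le2\pi\eta_n$. Thus $\om(X_n)$ converges, by \eqref{sum}. Moreover, for every $k$,
$$
\l^{-k}\F_n^k(X_{n-1})=\Psi_{n-1}(wXw^*)\,,\quad w:=v_n\F_0^k(v_n)^*\,.
$$
Here $wXw^*=D(Y_n)X$ with $D$ a product of four functions as above. Consequently,
\begin{equation}\label{trans}
\big|\om\big(M^{\F_n}_{X_{n-1},\l}(N)\big)-\om(X_{n-1})\big|\le4\pi\eta_n\,,\quad N\geq1\,.
\end{equation}

Now let $N\to\infty$, and define $n$ by $N_n\le N<N_{n+1}$. Using in turn \eqref{tele}, \eqref{track} and \eqref{shadow}, we obtain, with errors measured in norm,
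\begin{align*}
M^\F_{a,\l}(N)&=M^\F_{M^\F_{a,\l}(L_n),\l}(N)+o(1)\\
&=\t(X_n^*a)\,M^\F_{X_n,\l}(N)+o(1)\\
&=\t(X_n^*a)\,M^{\F_{n+1}}_{X_n,\l}(N)+o(1)\,.
\end{align*}
By \eqref{trans}, $\om(M^\F_{a,\l}(N))\to\t(X_\infty^*a)\lim_n\om(X_n)$.
\end{proof}

Together with Proposition \ref{ratconv}, this shows that weakly Cauchy averages converge in norm for all minimal automorphisms of $\ba_\a$ if and only if $\a$ is rational.

\subsection{A minimal automorphism with two ergodic states}
We may assume $0<\a<1$. We use the following results on Heisenberg modules, see \cite{Co} and \cite{Ri}, Sections 1 and 2.

For irrational $\g$, define a right action and an $\ba_\g$-valued inner product on the Schwartz space of $\br$ by
$$
(\xi U)(x)=e^{2\pi\imath x}\xi(x)\,,\quad(\xi V)(x)=\xi(x+\g)\,,
$$
$$
\langle\xi,\eta\rangle=\sum_{l,m}\Big(\int_\br\overline{\xi U^lV^m}\,\eta\Big)U^lV^m\,.
$$
The completion $\ce_\g$ is a finitely generated projective Hilbert $\ba_\g$-module of trace $|\g|$. Its endomorphism algebra is the irrational rotation algebra generated by
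$$
(U_\g\xi)(x)=e^{2\pi\imath x/\g}\xi(x)\,,\quad(V_\g\xi)(x)=\xi(x+1)\,.
$$
By Rieffel's cancellation theorem, finitely generated projective $\ba_\g$-modules with equal traces are isomorphic.

\begin{lem}\label{base}
There are a projection $p\neq0,I$ in $\ba_\a$ and an automorphism $\F_0$ fixing $p$ such that:
\begin{itemize}
\item[(i)] each of the corners $p\ba_\a p$ and $p^\perp\ba_\a p^\perp$ is an irrational rotation algebra on which $\F_0$ acts as some $\rho_{z,w}$, where $z^lw^m\neq1$ for $(l,m)\neq0$;
\item[(ii)] $M^{\F_0}_{a,1}(N)\to E_0(a):=\t_p(a)p+\t_{p^\perp}(a)p^\perp$ in norm for all $a\in\ba_\a$.
\end{itemize}
\end{lem}
\begin{proof}
Since $\ba_{\a-1}=\ba_\a$, the sum $\ce:=\ce_\a\oplus\ce_{\a-1}$ is an $\ba_\a$-module of trace $1$. It is thus free of rank one, and we identify ${\rm End}(\ce)$ with $\ba_\a$. Let $p$ be the projection onto $\ce_\a$.

Choose $s,t$ such that $1,s/\g,t/\g$ are rationally independent for both $\g=\a$ and $\g=\a-1$. Put
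$$
(\Theta_\g\xi)(x):=e^{2\pi\imath tx/\g}\xi(x+s)\,,\quad\rho:=\rho_{e^{2\pi\imath s},e^{-2\pi\imath t}}\,.
$$
The definitions give
$$
\Theta_\g(\xi a)=(\Theta_\g\xi)\rho(a)\,,\quad\langle\Theta_\g\xi,\Theta_\g\eta\rangle=\rho(\langle\xi,\eta\rangle)\,.
$$
As $\rho$ does not depend on $\g$, conjugation by $\Theta_\a\oplus\Theta_{\a-1}$ is a $*$-automorphism $\Lambda$ of ${\rm End}(\ce)$. It fixes $p$, and
$$
\Lambda(U_\g)=e^{2\pi\imath s/\g}U_\g\,,\quad\Lambda(V_\g)=e^{-2\pi\imath t/\g}V_\g\,.
$$
Choose $c\in\bt$ outside the countable set $\spp(V_{\t,\Lambda})$, and let $\F_0:=\ad_{p+cp^\perp}\circ\Lambda$. Then (i) holds.

Let $\om$ be an invariant state. By (i), it vanishes on the nontrivial monomials of each corner. So its restrictions to the corners are $\om(p)\t_p$ and $\om(p^\perp)\t_{p^\perp}$. For $a\geq0$ we have $a\le2(pap+p^\perp ap^\perp)$, and hence $\om$ is dominated by a multiple of $\t$. Thus $\om=\t(d\,\cdot\,)$ with $d\in\cm$ positive and $\F_0(d)=d$. Then $\Lambda(pdp^\perp)=c\,pdp^\perp$, which forces $pdp^\perp=0$.

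It follows that $\om=\om\circ E_0$. So every invariant state vanishes on $a':=a-E_0(a)$. If $\|M_{a',1}(N)\|$ did not tend to $0$, a cluster point of suitable averages $\frac1N\sum_{k<N}\om_N\circ\F_0^k$ of states would be an invariant state not vanishing on $a'$. This proves (ii).
\end{proof}

We now exchange a thin tower under $p$ with one under $p^\perp$. The exchange is made gradually, as in Berg's technique \cite{Be}.

\begin{lem}\label{swap}
Let $\d>0$, and let $L\geq2/\d$ be an integer. There are a unitary $v\in\ba_\a$ with $\|\F_0(v)-v\|\le\d$ and $\|v-I\|_2\le\d$, and nonzero projections $r\le p^\perp$, $r'\le p$ in $\cm$ of equal trace, with the following property. The projections $\F_0^k(r)$, $\F_0^k(r')$, $0\le k<L$, are mutually orthogonal, and
$$
\F_0^k(r)\le vpv^*\,,\quad\F_0^k(r')\le vp^\perp v^*\,,\qquad0\le k<L\,.
$$
\end{lem}
\begin{proof}
Apply a bump function supported in a short arc to the first generator of each corner. By Lemma \ref{base}(i), we get nonzero positive elements $b\in p\ba_\a p$ and $b'\in p^\perp\ba_\a p^\perp$ with
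$$
b\,\F_0^k(b)=0=b'\F_0^k(b')\,,\quad0<|k|\le3L\,.
$$
We can make the trace $\eps$ of the support projection of $b$ as small as we like.

By simplicity, there is $x_0\in b'\ba_\a b$ of norm one. Put $x:=x_0\phi(x_0^*x_0)$, where $\phi(t):=\min\{2,t^{-1/2}\}$. Then $x$ is a contraction in $\overline{b'\ba_\a b}$. The spectral projection $r'\in\cm$ of $x^*x$ at $1$ is that of $x_0^*x_0$ for $[1/4,1]$, so it is nonzero. Let $r:=xr'x^*$ and $y:=x+x^*$. Then $y$ is a self-adjoint contraction with
$$
yr'y=r\,,\quad yry=r'\,,\quad y^2(r+r')=r+r'\,,\quad\t(y^2)\le2\eps\,.
$$
The elements $y_k:=\F_0^k(y)$, $-L\le k\le2L$, satisfy $y_jy_k=0$ for $j\neq k$. This gives the orthogonality of the projections in the statement. Define
$$
H:=\sum_{k=-L}^{2L}\min\{1,1+k/L,2-k/L\}\,y_k\,,\quad v:=e^{\imath\pi H/2}\,.
$$
By orthogonality, $\|\F_0(H)-H\|\le1/L$ and $\t(H^2)\le6L\eps$. So $\|\F_0(v)-v\|\le\pi/(2L)\le\d$, and $\|v-I\|_2\le\d$ if $\eps$ is small enough.

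For $0\le k<L$, the range of $\F_0^k(r+r')$ is invariant under $H$, which acts there as the symmetry $y_k$. Hence $v$ acts there as $\imath y_k$, and $\ad_v$ exchanges $\F_0^k(r)$ and $\F_0^k(r')$. Since $\F_0^k(r')\le p$ and $\F_0^k(r)\le p^\perp$, the conclusion follows.
\end{proof}

\begin{thm}\label{two}
For every irrational $\a$, there is a minimal automorphism of $\ba_\a$ with exactly two ergodic states.
\end{thm}
\begin{proof}
Let $p$, $\F_0$, $E_0$ be as in Lemma \ref{base}, and let $(a_j)$ be dense in the unit ball. We write $p_n:=\Psi_n(p)$ and
$$
E_n(a):=\t_{p_n}(a)p_n+\t_{p_n^\perp}(a)p_n^\perp\,.
$$
Start with $\d_0=1$ and $q_0=I$. At step $n\geq1$, use Lemma \ref{base}(ii) to choose $K_n$ with
\begin{equation}\label{erg}
\big\|M^{\F_{n-1}}_{a_j,1}(N)-E_{n-1}(a_j)\big\|\le1/n\,,\quad j\le n\,,\ N\geq K_n\,.
\end{equation}
Put $\d_n:=\min\{\d_{n-1}/2,\,1/(4nK_n),\,\t(q_{n-1})^{1/2}/n\}$. Apply Lemma \ref{swap} with $\d_n$ and some $L_n\geq\max\{K_n,2/\d_n\}$, obtaining $v_n,r_n,r_n'$. Define projections of equal trace by
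$$
q_n:=\sum_{k<L_n}\Psi_{n-1}(\F_0^k(r_n))\le p_n\,,\quad q_n':=\sum_{k<L_n}\Psi_{n-1}(\F_0^k(r_n'))\le p_n^\perp\,.
$$
Let $\F$ and $G$ be given by Lemma \ref{ak}, and put $P:=GpG^*$. Then $\F(P)=P$. Hence $\t_P$ and $\t_{P^\perp}$ are invariant states of $\ba_\a$, and they are distinct because $\ba_\a$ is weakly dense in $\cm$. They are the norm limits of $\t_{p_n}$ and $\t_{p_n^\perp}$.

Let $\om$ be any invariant state. By \eqref{close} and \eqref{erg} with $N=K_n$,
$$
|\om(a_j)-\om(E_{n-1}(a_j))|\le2/n\,,\quad j\le n\,.
$$
Passing to a subsequence along which $\om(p_{n-1})$ tends to some $t$, we get $\om=t\,\t_P+(1-t)\t_{P^\perp}$. So there are exactly two ergodic states. By Lemma \ref{faith}, it remains to show that both are faithful on $\ba_\a$.

The projection $e_n:=\Psi_{n-1}(\F_0^{L_n-1}(r_n))$ lies under $p_{n-1}^\perp$, and $q_n=\sum_{k<L_n}\F_{n-1}^{-k}(e_n)$. Therefore
$$
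\t_{q_n}(a)=\t_{e_n}\big(M^{\F_{n-1}}_{a,1}(L_n)\big)\,,\quad\t_{e_n}(E_{n-1}(a))=\t_{p_{n-1}^\perp}(a)\,.
$$
By \eqref{erg}, $\t_{q_n}\to\t_{P^\perp}$ $*$-weakly on $\ba_\a$.

Suppose now that $x\in\ba_\a$ and $\t_P(x^*x)=0$, that is $xP=0$. Since $q_n\le p_n$, we have $xq_n=x(p_n-P)q_n$. By \eqref{close},
$$
\|p_n-P\|_2\le4\d_{n+1}\le4\t(q_n)^{1/2}/(n+1)\,.
$$
Consequently,
$$
\t_{q_n}(x^*x)=\frac{\|xq_n\|_2^2}{\t(q_n)}\le\frac{16\|x\|^2}{(n+1)^2}\,.
$$
Letting $n\to\infty$ gives $\t_{P^\perp}(x^*x)=0$. Thus $xP^\perp=0$ as well, and $x=0$. So $\t_P$ is faithful. The same argument with $q_n'$ in place of $q_n$ shows that $\t_{P^\perp}$ is faithful.
\end{proof}

\end{document}
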